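# Rational Proofs in One Message, with Optimal Reward Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a verifier who pays a prover for the value of a function on an $n$-bit input, receives a single short message, and reads only a few input bits. Constructing such non-interactive rational proofs was posed as an open problem by Campanelli and Datta. We give a publicly verifiable scheme for every polynomial-time function, in the random oracle model and under the short integer solution assumption. For any $\varepsilon>0$, the verifier reads one input bit, runs in time $n^\varepsilon$, and makes a false claim cost at least $n^{-3/2-\varepsilon}$ of the budget. We show unconditionally that the exponent $3/2$ is optimal. For parity, the best gap with $c$ message bits and $q$ queries is $\sqrt c\,(q/n)^{3/2}$, up to logarithmic factors. Finally, we show that the verifier must toss coins after the message arrives.

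## 1 Introduction

In a rational proof [AM12], a verifier (e.g. a client) hires a prover (e.g. a server) to compute $f(x)$. The verifier need not detect a false claim. It only has to pay less for one in expectation. This makes it possible to delegate an exact computation without reading most of the input.

The known protocols for general computations are interactive. Campanelli and Datta [CD24] ask how to construct non-interactive ones, and show that the Fiat–Shamir transform breaks two existing protocols. This paper studies the following setting:

1. A public random string is drawn.
2. The prover, who knows $x$, sends one message containing a claim about $f(x)$.
3. The verifier tosses coins and reads a few positions of $x$.
4. The verifier pays a reward. The prover takes no further part.

**Examples.** First consider a smart contract that buys the result of a computation on a large public data set. The server posts one message and goes offline. The contract then takes a value from a randomness beacon, reads one record, and pays.

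Second, consider an archive that commissions a statistic of its holdings. It has no trusted digest of its data and can afford only a spot check.

**Bounded rewards.** The prover posts no collateral and the verifier has a fixed budget, so rewards lie in $[0,1]$. The *reward gap* $\Delta$ is the expected cost of a false claim. Deterring a lie worth one dollar takes a budget of $1/\Delta$ dollars, so the size of the gap matters.

### 1.1 Our results

**Sums.** We begin with functions that are sums of local terms (Section 3). The one-message protocol of [AM12] elicits a count of $n$ bits with gap of order $n^{-2}$. We improve this to $n^{-3/2}$, up to a logarithmic factor. Public masks confine the count to a window of width about $\sqrt n$, and we concentrate the curvature of the scoring rule in that window.

**Limits on the gap.** We then bound the gap of every scheme (Section 4). If $f$ has average sensitivity $I$, then $c$ message bits and $q$ queries allow only
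$$\Delta=O\big(\sqrt c\,(q/I)^{3/2}\log n\big).$$
The attack is efficient, so cryptography does not evade the bound. For parity it is tight up to a factor $O(\log^2 n)$.

Both sources of randomness are needed. For parity with one query and a polylogarithmic message, the optimal gaps are as follows, up to polylogarithmic factors.

| Public string | Coins after the message | Optimal gap |
|---|---|---|
| yes | no | no more than the order of the error |
| no | yes | $n^{-2}$ (error-free proofs) |
| yes | yes | $n^{-3/2}$ |

**The general problem.** Finally, we give a scheme for every polynomial-time function (Section 5). The prover is paid for reporting a collision-resistant hash of the input, chosen to be a sum of local terms. A succinct argument ties the claim to the hash. The gap is $(q/n)^{3/2}$ up to a polynomial in the security parameter, which matches the bound for parity.

### 1.2 Related work

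**Rational proofs.** Azar and Micali [AM12, AM13] introduced the model and gave sublinear verifiers for threshold circuits, with rounds proportional to depth. Guo, Hubáček, Rosen and Vald [GHRV14, GHRV16] introduced rational arguments, in which the prover is computationally bounded, and obtained two-message protocols for $\mathsf P$. Their verifier keeps a secret behind its first message, while ours has no secrets. Campanelli, Ganesh and Gennaro [CGG24] combine information-theoretic protocols with interactive rational proofs of polynomial evaluation. Their division into an input check and a computation check is close to ours. Chen, McCauley and Singh [CMS18] study the complexity classes defined by various gaps.

The closest work is [CD24]. To our knowledge, there was no publicly verifiable one-message scheme for general computations, and no tight bound on the gap of such schemes.

**Techniques.** The correspondence between menus of payments and proper scoring rules is classical [Sav71]; see [PW22] for menus of nonnegative contracts. The additive hash in Section 5 is that of Papamanthou, Shi, Tamassia and Yi [PSTY13]. Lemma 1 is a standard maximal inequality. The dyadic decomposition in Lemma 5 adapts an idea from the analysis of stable learning algorithms [BKZ20].

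## 2 Preliminaries

**Schemes.** Inputs are $x\in\{-1,1\}^n$ with $n\ge2$, and $x^i$ denotes $x$ with position $i$ flipped. Both parties can read any part of a public random string $\sigma$, which may be a random oracle.

The honest prover $P$ sends a $c$-bit message $m$, part of which is a *claim*. The verifier reads $m$, tosses fresh coins, and queries at most $q$ positions of $x$, possibly adaptively. It outputs the claim and pays a reward in $[0,1]$. We assume $c,q\ge1$.

**Definition 1 (Gap).** Let $\Delta\in(0,1]$. A scheme for $f$ has *gap $\Delta$ and error $\eta$* against a class of provers if, for every $x$, the honest claim is wrong with probability at most $\eta$, and every $P^*$ in the class satisfies
$$\mathbb E[\text{reward of }P^*]\le \mathbb E[\text{reward of }P]-\Delta\Pr[P^*\text{'s claim}\ne f(x)]+\eta. \tag{1}$$

Probabilities include the draw of $\sigma$, so the input is fixed before $\sigma$ is drawn. A *proof* satisfies (1) against all provers. An *argument* satisfies it against polynomial-size provers, with $\eta$ a negligible function of a security parameter $\lambda$. This function may depend on the prover.

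**Sensitivity.** The average sensitivity of $f$ is $I=\sum_i\Pr_x[f(x)\ne f(x^i)]$, for uniform $x$. We write $\alpha=I/n$. Parity has $I=n$.

### 2.1 A verifier is a menu of contracts

Fix $\sigma$, and let $R_m(x)$ be the expected reward for message $m$ on input $x$. The verifier offers the menu $\{R_m\}$, and the prover chooses from it.

**Proposition 1.** *Each $R_m$ is an average of depth-$q$ decision trees with leaves in $[0,1]$. Hence*
$$\sum_i|R_m(x)-R_m(x^i)|\le q\qquad\text{for all }x. \tag{2}$$
*If $q=1$, then $R_m(x)=b_m+\langle a_m,x\rangle$ with $\|a_m\|_1\le1/2$.*

*Proof.* Fixing the verifier's coins gives a decision tree. Flipping position $i$ changes its value by at most 1, and only if $i$ is queried. A one-query tree has the form $b+ax_i$ with $|a|\le1/2$. Now average over the coins. ∎

With one query, the best available reward is therefore a convex function of $x$. The gap comes from its curvature, and the budget limits its slope.

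**A useful fact.** Choosing among $2^c$ messages can bias a random linear form only slightly.

**Lemma 1 (Selection).** *Let $\xi$ have independent mean-zero coordinates, each supported in an interval of length 2. Let $W$ be independent of $\xi$. For each of $2^c$ messages $m$, let $d^m$ be a bounded vector determined by $W$. Then every choice $M=M(\xi,W)$ satisfies*
$$\mathbb E\langle\xi,d^M\rangle\le\sqrt{2c\,\mathbb E\|d^M\|_2^2}.$$

*Proof.* For $t>0$, Hoeffding's lemma gives $\mathbb E\exp(t\langle\xi,d^m\rangle-t^2\|d^m\|_2^2/2)\le1$ for each $m$. With $M$ in place of $m$, the expectation is thus at most $2^c$. Jensen's inequality gives $t\,\mathbb E\langle\xi,d^M\rangle-\frac{t^2}2\mathbb E\|d^M\|_2^2\le c$. Optimize over $t$. ∎

## 3 Sums

This section treats a special case that needs no cryptography.

### 3.1 Model

Let $Q=2^b$ and $k=db$. We consider
$$F(x)=\sum_{j=1}^N g_j(x)\in\mathbb Z_Q^d,$$
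where each $g_j$ depends on at most $q$ positions.

Write $\mathrm{bin}:\mathbb Z_Q^d\to\{0,1\}^k$ for binary expansion. Write $\mathrm{val}:\mathbb Z^k\to\mathbb Z_Q^d$ for the linear map that recombines bits, so that $\mathrm{val}(\mathrm{bin}(u))=u$.

### 3.2 Results

**Theorem 1.** *Let $\eta\in(0,1)$ and $K=\min\{N,\lceil\sqrt{2N\ln(4k/\eta)}\rceil\}$. Then $F$ has a proof with $q$ queries, $O(k\log(N+1))$ message bits, error $\eta$, and gap*
$$\Delta=\frac1{2kKN}.$$
*Moreover, for each $x$, the following holds with probability at least $1-\eta/2$ over $\sigma$: the honest message earns at least $1/2$, and every other message earns at least $\Delta$ less.*

We use a quadratic scoring rule that is restricted to a window and then magnified.

**Lemma 2.** *Let $1\le K\le N$. For an integer $|a|\le K$ and a sign $z$, define*
$$s(a,z)=\frac12+\frac{az}{4K}-\frac{a^2}{8KN}.$$
*Then $s(a,z)\in[0,1]$. If the signs $z_1,\dots,z_N$ have sum $S$, then*
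$$\frac1N\sum_j s(a,z_j)=\frac12+\frac{S^2-(a-S)^2}{8KN}.$$

*Proof.* We have $|az/4K|\le1/4$ and $0\le a^2/8KN\le1/8$. The identity follows by completing the square. ∎

*Proof of Theorem 1.* The public string contains independent uniform $\rho_1,\dots,\rho_N\in\mathbb Z_Q^d$. Put $\rho_0=0$ and
$$u_j=g_j(x)+\rho_j-\rho_{j-1}.$$
For fixed $x$, the $u_j$ are independent and uniform, and they sum to $F(x)+\rho_N$.

Let $z_{j,t}=2\,\mathrm{bin}(u_j)_t-1$ and $S_t=\sum_jz_{j,t}$ for $t\le k$. Then
$$F(x)=\mathrm{val}\big((S+N\mathbf 1)/2\big)-\rho_N. \tag{3}$$

A message consists of a claim $y$ and integers $a_1,\dots,a_k$. It is *well formed* if $|a_t|\le K$ and $a_t\equiv N\pmod 2$ for all $t$, and $y$ equals the right side of (3) with $a$ in place of $S$. Other messages earn zero. On a well-formed message, the verifier draws $j$ and $t$ uniformly, computes $z_{j,t}$ with $q$ queries, and pays $s(a_t,z_{j,t})$.

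The honest prover claims $F(x)$ and reports $a=S$. By Hoeffding's inequality, all $|S_t|\le K$ with probability at least $1-\eta/2$. On this event, the honest message is well formed and earns at least $1/2\ge\Delta$, by Lemma 2. Any other well-formed message has $|a_t-S_t|\ge2$ for some $t$, so it loses at least $4/(8kKN)=\Delta$.

Off this event, the reward difference plus the penalty term in (1) is at most $1+\Delta\le2$. This contributes at most $\eta$. ∎

Taking $K=N$ and dropping the masks recovers the quadratic rule of [AM12], with gap of order $N^{-2}$. Longer messages improve the gap further.

**Corollary 1.** *There is a constant $C$ such that, for $C\log n\le c\le n/q$, parity has a proof with $c$ message bits, $q$ queries, error $n^{-3}$, and gap*
$$\Omega\big(\sqrt c\,(q/n)^{3/2}/\log n\big).$$

*Proof.* Split the input into $p=\Theta(c/\log n)$ parts, each consisting of $N=\lceil n/(pq)\rceil$ blocks of at most $q$ positions. The parity of a part is a sum of block parities in $\mathbb Z_2$. Apply Theorem 1 to each part, with error $n^{-3}/p$.

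The prover sends all $p$ messages and an overall claim. The verifier pays zero if that claim disagrees with the claims for the parts. Otherwise it pays for a uniformly chosen part.

A wrong claim either earns zero or changes the message for some part. The gap is therefore $1/(2pKN)$, where $K=O(\sqrt{N\log n})$. ∎

## 4 Limits on the Gap

We now show that no other verifier does substantially better.

### 4.1 The flip attack

Given $\epsilon>0$, the *flip attack* on input $x$ proceeds as follows.

1. Choose a uniform position $i$. Run the honest prover on $x$ and on $x^i$ with the same coins, obtaining $m$ and $m'$.
2. Set $\theta=\Delta$ if their claims differ, and $\theta=0$ otherwise.
3. Estimate $g=R_m(x)-R_{m'}(x)$ by running the verifier $\lceil\epsilon^{-2}\rceil$ times on each message. Call the estimate $\hat g$.
4. Send $m'$ if $\hat g<\theta$, and send $m$ otherwise.

The attack is efficient whenever the scheme is efficient and $1/\epsilon$ is polynomial.

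From now on, $x$ is uniform. Define
$$g'=R_{m'}(x^i)-R_m(x^i),\qquad h=R_m(x)-R_m(x^i),\qquad h'=R_{m'}(x^i)-R_{m'}(x).$$
The map $(x,i)\mapsto(x^i,i)$ preserves the distribution and $\theta$, and it exchanges $(g,h)$ with $(g',h')$. Also,
$$h+h'=g+g'.$$

**Lemma 3.** *Suppose the scheme has gap $\Delta$ and error $\eta$ against the flip attack. Let $u=(\theta-g)^++(\theta-g')^+$. Then*
$$h+h'\ge2\theta-u,\qquad \mathbb E u\le4\eta+2\epsilon,\qquad \Pr[\theta=\Delta]\ge\alpha-2\eta.$$

*Proof.* The first inequality follows from $h+h'=g+g'$. The third holds because each honest claim is wrong with probability at most $\eta$.

For the second, let $E$ be the event that $m'$ is sent. The attack loses $\mathbb E[g\mathbf 1_E]$ in reward. Its claim is wrong with probability at least $\Pr[E,\ \theta=\Delta]-\eta$. Averaging (1) over $x$ gives
$$\mathbb E[(\theta-g)\mathbf 1_E]\le2\eta.$$
Pointwise, $(\theta-g)^+\le(\theta-g)\mathbf 1_E+|\hat g-g|$. Each sampled difference has variance at most 1, so $\mathbb E|\hat g-g|\le\epsilon$. Thus $\mathbb E(\theta-g)^+\le2\eta+\epsilon$. By symmetry, the same holds for $g'$. ∎

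### 4.2 Results

**Theorem 2.** *Let $f$ have average sensitivity $I=\alpha n>0$. Suppose a scheme for $f$ has gap $\Delta$ and error $\eta\le\alpha\Delta/32$ against the flip attack with $\epsilon=\alpha\Delta/8$. Then*
$$\Delta\le 88\,\sqrt c\,(q/I)^{3/2}\log_2n .$$

The idea is that the gap forces $h$ to be positive on average. For a fixed message, however, $h$ has mean zero, and a short message cannot bias it much.

A few heavily queried positions could dominate the average, so we clip $h$. For $\tau>0$, let $\phi(t)=\max\{-\tau,\min\{\tau,t\}\}$. This function is odd, nondecreasing and 1-Lipschitz. After clipping, the quantity is no longer an average of shallow trees. We handle it by showing that it is stable when a few inputs change.

Let $x[J]$ be $x$ with the positions in $J$ set to 1. Let $D_iR(x)$ be the value of $R$ with position $i$ set to $1$, minus its value with position $i$ set to $-1$.

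**Lemma 4.** *Fix $x$ and $m$. Let $J$ be a uniform set of size $k\le n/2$, and let $i$ be uniform in $J$. Then*
$$\mathbb E|D_iR_m(x[J])|\le\frac{2q}n,\qquad \mathbb E\big|D_iR_m(x[J])-D_iR_m(x)\big|\le\frac{10q^2k}{n^2}.$$

*Proof.* By Proposition 1 and the triangle inequality, it suffices to treat one tree $T$. Let $\mathrm{path}(y)$ be the set of positions that $T$ queries on $y$.

Put $J'=J\setminus\{i\}$, and note that $D_iT(x[J])=D_iT(x[J'])$. This vanishes unless $i\in\mathrm{path}(x[J'])$. Given $J'$, the position $i$ is uniform among more than $n/2$ positions. This proves the first bound.

If $J'$ misses both $\mathrm{path}(x)$ and $\mathrm{path}(x^i)$, then $D_iT(x[J'])=D_iT(x)$. So the two derivatives can differ only in the following cases.

- $J'$ meets $\mathrm{path}(x)$, and $i\in\mathrm{path}(x)\cup\mathrm{path}(x[J'])$. Drawing $J'$ first, the probability is at most $(qk/n)(4q/n)$.
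- $J'$ misses $\mathrm{path}(x)$ but meets $\mathrm{path}(x^i)$. The two paths then differ, so $i\in\mathrm{path}(x)$. Drawing $i$ first, the probability is at most $(q/n)(qk/n)$.

The derivatives differ by at most 2, which proves the second bound. ∎

**Lemma 5.** *For every map $M$ from inputs to messages, and for uniform $x$ and $i$,*
$$\mathbb E\,\phi\big(R_{M(x)}(x)-R_{M(x)}(x^i)\big)\le 11\,\frac qn\sqrt{c\tau}\,\log_2n .$$

*Proof.* Since $\phi$ is odd, the left side equals $\mathbb E[x_i\,\phi(D_iR_M(x))]$.

Order the positions uniformly at random, with $i$ first. Let $J_t$ consist of the first $2^t$ positions, for $0\le t\le L=\lfloor\log_2n\rfloor-1$. Then $n/4<2^L\le n/2$. Define
$$\psi^m_{t,j}=\phi\big(D_jR_m(x[J_t])\big),\qquad d^m_{t,j}=\psi^m_{t,j}-\psi^m_{t+1,j}\quad(t<L),\qquad d^m_{L,j}=\psi^m_{L,j}.$$
As $J_0=\{i\}$, telescoping gives $\phi(D_iR_m(x))=\sum_td^m_{t,i}$.

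Fix $t$ and condition on $J_t,\dots,J_L$. Then $i$ is uniform in $J_t$, and $d^m_{t,j}$ does not depend on the positions of $x$ in $J_t$. Apply Lemma 1 to those positions, and then use Jensen's inequality to remove the conditioning:
$$\mathbb E[x_i\,d^M_{t,i}]=2^{-t}\,\mathbb E\sum_{j\in J_t}x_j\,d^M_{t,j}\le\sqrt{2c\,2^{-t}\,\mathbb E\,(d^M_{t,i})^2}. \tag{4}$$

To bound the right side, condition instead on $x$. This fixes $M(x)$ and leaves the ordering uniform, so Lemma 4 applies.

For $t<L$, comparing both terms of $d^M_{t,i}$ with $\phi(D_iR_M(x))$ gives
$$\mathbb E|d^M_{t,i}|\le10q^2(2^t+2^{t+1})/n^2.$$
Since $|d^M_{t,i}|\le2\tau$, we get $\mathbb E(d^M_{t,i})^2\le60\tau q^22^t/n^2$. So (4) is at most $11(q/n)\sqrt{c\tau}$.

For $t=L$, we have $\mathbb E(d^M_{L,i})^2\le2\tau q/n$. So (4) is at most $4(q/n)\sqrt{c\tau}$.

There are at most $\log_2n$ levels, and summing them proves the lemma. ∎

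*Proof of Theorem 2.* Take $\tau=4q/I$. By (2) and Markov's inequality, each of $|h|$ and $|h'|$ exceeds $\tau$ with probability at most $\alpha/4$.

We claim that
$$\phi(h)+\phi(h')\ge2\theta\cdot\mathbf 1\{|h|,|h'|\le\tau\}-u.$$
If neither term is clipped, this is the first inequality of Lemma 3. Otherwise, $h\ge-h'-u$ gives $\phi(h)\ge-\phi(h')-u$.

Taking expectations, and using symmetry and Lemma 3,
$$\mathbb E\phi(h)\ge\Delta(\alpha/2-2\eta)-2\eta-\epsilon\ge\alpha\Delta/4 .$$
On the other hand, fixing $\sigma$ and the honest prover's coins makes $m$ a function of $x$. Lemma 5 then gives
$$\mathbb E\phi(h)\le22\,\frac qn\sqrt{cq/I}\,\log_2n.$$
Divide by $\alpha/4$. ∎

Together, Corollary 1 and Theorem 2 determine the optimal gap for parity up to a factor $O(\log^2n)$.

### 4.3 Without coins, or without a public string

**Theorem 3.** *Suppose the verifier is deterministic given $\sigma$, and $q\le I/4$. If the scheme has gap $\Delta$ and error $\eta$ against the flip attack, then $\Delta\le8\eta/\alpha$.*

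*Proof.* One run of the verifier gives $R_m(x)$ exactly, so Lemma 3 holds with $\epsilon=0$. Each of $h$ and $h'$ is nonzero with probability at most $q/n$. When both vanish, $u\ge2\theta$. Hence
$$2\Delta(\alpha-2\eta-2q/n)\le4\eta.$$
Now use $q/n\le\alpha/4$ and $\Delta\le1$. ∎

In particular, no transform that derives all of the verifier's coins from a random oracle can give a sublinear verifier for parity with a non-negligible gap. This is a general impossibility result for Fiat–Shamir in this setting. It does not cover verifiers that are also given a trusted digest of $x$.

**Theorem 4.** *A proof for parity with no public string, one query, and error zero has gap $O(c/n^2)$.*

So the quadratic rule is essentially optimal without public randomness. The proof is in Appendix A.

## 5 The General Problem

We now turn to arbitrary polynomial-time functions. Throughout, $\lambda\le n\le\lambda^{O(1)}$. We use one assumption and one known construction.

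**Assumption (Short integer solution, SIS).** There is a constant $\gamma\ge1$ with the following property. Let $\beta=\beta(\lambda)$ be polynomially bounded, let $Q$ be the least power of two above $\beta\lambda^\gamma$, and let $k=\lambda\log_2Q$. Given a uniform $A\in\mathbb Z_Q^{\lambda\times2k}$, no polynomial-size circuit finds a nonzero integer vector $v$ with $Av\equiv0$ and $\|v\|_\infty\le\beta$, except with negligible probability.

This follows from the worst-case hardness of approximating standard lattice problems within polynomial factors [Ajt96, MR07].

**Fact ([Mic00, Val08]; see [CY24]).** Consider a uniform relation decidable in time $T\le\lambda^{O(1)}$. In the random oracle model, it has a non-interactive argument with the following properties.

- The prover runs in polynomial time, and honest proofs are always accepted.
- Proof length and verification time are polynomial in $\lambda$, $\log T$ and the instance length.
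- There is a polynomial-time extractor that is given a prover's output and oracle queries. For every prover making polynomially many queries, the probability that a proof is accepted and the extractor fails to output a witness for its instance is negligible.

**Theorem 5.** *Assume SIS. Let $f$ be computable in polynomial time, with outputs of at most $\lambda$ bits, and let $1\le q\le n$. In the random oracle model, $f$ has a one-message argument with $q$ queries and gap*
$$\Omega\!\left(\frac{(q/n)^{3/2}}{\lambda^{3/2}\log n}\right).$$
*The honest prover runs in polynomial time. The message length is $\mathrm{poly}(\lambda)$ and the verifier runs in time $q\cdot\mathrm{poly}(\lambda)$, where the degree of these polynomials is an absolute constant.*

### 5.1 An additive hash

Take $\beta=2n$ in the assumption. The key is $A=[A_0\mid A_1]$, with $A_0,A_1\in\mathbb Z_Q^{\lambda\times k}$.

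Following [PSTY13], define a vector $u_w\in\mathbb Z_Q^\lambda$ for each binary string $w$ by
$$u_{\text{empty}}=e_1,\qquad u_{bw}=A_b\,\mathrm{bin}(u_w)\quad(b\in\{0,1\}).$$
Name the input positions by distinct strings of length $D=\lceil\log_2n\rceil$, and let
$$H_A(x)=\sum_ix_iu_i.$$
Each $u_i$ is computed with $D$ matrix–vector products. We include the short proof of collision resistance.

**Lemma 6.** *From $x\ne x'$ with $H_A(x)=H_A(x')$, one can compute an SIS solution for $A$ in polynomial time.*

*Proof.* Let $\delta=x-x'$, extended by zero to unused names. For a prefix $p$, define
$$Y_p=\sum_{|w|=D-|p|}\delta_{pw}\,\mathrm{bin}(u_w)\in\mathbb Z^k,\qquad Z_p=\mathrm{val}(Y_p).$$
If $|p|<D$, the recursion gives $Z_p=A_0Y_{p0}+A_1Y_{p1}$.

At the root, $Z_p=H_A(x)-H_A(x')=0$. At a leaf $i$ with $x_i\ne x'_i$, we have $Z_i=\pm2e_1\ne0$. So some node $p$ on the path between them has $Z_p=0$ and a child with nonzero $Z$.

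The integer vector $(Y_{p0},Y_{p1})$ is then nonzero and lies in the kernel of $A$ modulo $Q$. Its entries have absolute value at most $2\cdot2^{D-1}\le2n$. ∎

### 5.2 The scheme

Split the input into $N=\lceil n/q\rceil$ blocks. Then $H_A$ is a sum of $N$ terms, each depending on at most $q$ positions. Disjoint parts of the oracle supply the key $A$, the masks of Theorem 1, and the oracle for the succinct argument.

The honest prover sends:

1. the claim $y=f(x)$;
2. the message of Theorem 1 for the sum $H_A(x)$, with error $2^{-\lambda}$, which includes a reported hash $h$;
3. a succinct argument for the instance $(A,h,y)$, whose witnesses are the $x'\in\{-1,1\}^n$ with $H_A(x')=h$ and $f(x')=y$.

If the succinct argument is rejected, the verifier pays zero. Otherwise it pays the reward of Theorem 1. The key is part of the instance, so the relation in item 3 makes no oracle calls.

*Proof of Theorem 5.* Here $k=O(\lambda\log n)$ and $K=O(\sqrt{N\lambda})$. So $\Delta=1/(2kKN)$ has the stated order. The efficiency bounds follow from Theorem 1 and the Fact.

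Fix $x$ and a polynomial-size prover $P^*$. Let $B$ be the event that its succinct argument is accepted with $h=H_A(x)$ and $y\ne f(x)$.

We claim that $B$ has negligible probability. Given an SIS challenge $A$, simulate the oracle with $A$ as the key, run $P^*$ on $x$, and apply the extractor. On $B$, except with negligible probability, this yields $x'$ with $H_A(x')=H_A(x)$ and $f(x')=y\ne f(x)$. Then $x'\ne x$, and Lemma 6 solves the challenge. This proves the claim.

The masks are independent of $A$, so the final assertion of Theorem 1 holds except with probability $2^{-\lambda}$. When it holds and $B$ does not occur, there are three cases.

- The succinct argument is rejected. Then $P^*$ loses at least $1/2\ge\Delta$.
- It is accepted, and item 2 differs from the honest one. Then $P^*$ loses at least $\Delta$.
- It is accepted, and item 2 is honest. Then the expected reward equals the honest one. Also $y=f(x)$, because $B$ does not occur.

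Hence (1) holds with error at most $2(2^{-\lambda}+\Pr[B])$, which is negligible. ∎

**Corollary 2.** *Assume SIS and fix $\varepsilon>0$. In the random oracle model, every polynomial-time Boolean function has a one-message argument with one query, verification time $O(n^\varepsilon)$, and gap $\Omega(n^{-3/2-\varepsilon})$. Unconditionally, every polynomial-time one-message argument for parity with $c,q\le n^\varepsilon$ has gap $O(n^{-3/2+2\varepsilon}\log n)$.*

*Proof.* For the first part, take $\lambda$ to be a sufficiently small power of $n$ in Theorem 5. For the second, any larger gap is inverse polynomial. The flip attack is then efficient and the error is negligible, so Theorem 2 applies. ∎

## 6 Future Work

Theorem 5 uses a random oracle. The hash has a tree structure, so it is natural to ask whether delegation schemes from standard assumptions can replace the argument of knowledge.

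Our gap guarantee is for inputs fixed before the public string is drawn. Theorem 4 suggests that inputs chosen afterwards force the exponent back to 2, but we have not proved this for efficient adversaries.

Finally, our bounds concern a single prover message. We do not know whether a constant number of rounds lets a proof for parity, with polylogarithmic communication and queries, beat the exponent $3/2$.

## Appendix A: Proof of Theorem 4

Write $R_m(x)=b_m+\langle a_m,x\rangle$ as in Proposition 1, and let $M(x)$ be an optimal message for $x$. Since the error is zero, its claim is correct, and every wrong claim loses at least $\Delta$.

Suppose $x$ and $x'$ differ exactly at position $i$, and let $m=M(x)$ and $m'=M(x')$. Adding the two gap inequalities gives
$$(a_{m,i}-a_{m',i})(x_i-x'_i)\ge2\Delta. \tag{5}$$
In particular, $|a_{m,i}|+|a_{m',i}|\ge\Delta$. Averaging over uniform $x$ and $i$ gives $\Delta\le1/n$. We may therefore assume $c\le n/4800$.

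**Choosing the input distribution.** Let $\nu_m(x)=e^{nR_m(x)}/Z_m$, where $Z_m$ normalizes. This is a product distribution. Let message $0$ maximize $Z_m$, and write $\nu=\nu_0$.

If $M(x)=m$, then $R_m(x)\ge R_0(x)$, and hence $\nu_m(x)\ge\nu(x)$. Therefore
$$\pi_m:=\nu\{M=m\}\le\sum_x\sqrt{\nu(x)\nu_m(x)}=\exp\Big(-\sum_iJ(na_{0,i},na_{m,i})\Big),$$
where
$$J(s,t)=\tfrac12\ln\cosh s+\tfrac12\ln\cosh t-\ln\cosh\tfrac{s+t}2\ge0.$$

The function $J(s,t)$ increases as $t$ moves away from $s$. Also, $(\ln\cosh)''\ge1/15$ on $[-2,2]$. So for $|s|\le1$,
$$J(s,t)\ge\min\{1,(s-t)^2\}/120.$$

Let $L=\{i:|a_{0,i}|\le1/n\}$, which has at least $n/2$ elements. Let $v_{m,i}$ be $a_{m,i}-a_{0,i}$ clipped to $[-1/n,1/n]$. For $x\sim\nu$, the entropy of $M$ is at most $c$, so
$$\mathbb E\sum_{i\in L}v_{M,i}^2\le\frac{120}{n^2}\,\mathbb E\ln\frac1{\pi_M}\le\frac{120c}{n^2}. \tag{6}$$

**Comparing neighbors.** Draw $x\sim\nu$ and a uniform $i\in L$. Obtain $x'$ by resampling position $i$ from $\nu$, and again let $m=M(x)$ and $m'=M(x')$. The pair $(x,x')$ is exchangeable given $i$, and
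$$\Pr[x\ne x']\ge\frac1{2\cosh^21}\ge\frac15.$$
By (6), each of $|v_{m,i}|$ and $|v_{m',i}|$ equals $1/n$ with probability at most $240c/n\le1/20$. So with probability at least $1/10$, we have $x\ne x'$ and neither quantity is clipped.

Clipping is monotone. By (5), $(v_{m,i}-v_{m',i})(x_i-x'_i)$ is therefore always nonnegative, and it is at least $2\Delta$ on that event. Exchangeability, Lemma 1 and (6) now give
$$\frac\Delta5\le2\,\mathbb E\big[v_{M,i}(x_i-\mathbb E_\nu x_i)\big]\le\frac2{|L|}\sqrt{2c\cdot\frac{120c}{n^2}}\le\frac{62c}{n^2}.\qquad∎$$
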